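# Minimal Poisson noise for adiabatic quantum control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strong Poisson white noise makes a quantum system follow the eigenstates of the noise Hamiltonian. We determine how much noise this takes. We first replace the strong noise limit of Kiely, Muga and Ruschhaupt by an error bound that holds at every noise strength and needs no second derivatives. We then optimize over all Poisson noises. For a spectral gap $g$, the best strike strength has the density $(g/2)\sin g\xi$ on $[0,\pi/g]$. The least expected total strike strength that guarantees fidelity $F$ on every eigenstate path of length $L$ is $(\pi/2g)[L^2/\ln(1/F)+r]$, with $|r|\le 6L+2$. For two-level systems we find the optimum exactly. With evenly spaced strikes on a smooth path, the same distribution lowers the asymptotic constant of the randomization method from $2.32132$ to $\pi/2$.

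## I. Introduction

Noise usually limits the control of a quantum system, but it can also be the means of control. Dephasing in a slowly moving basis carries the populations along with that basis, as has been demonstrated with a continuously measured qubit [1]. A simple source of such dephasing is classical Poisson white noise, a sequence of independent strikes at random times [2].

Jing et al. [3] proposed that this noise can induce adiabaticity. Kiely, Muga and Ruschhaupt [4] derived its master equation for time-dependent systems and traced the improvement seen in [3] to the noise bias. They also showed that, as the noise strength tends to infinity, the state follows the eigenprojectors of the noise Hamiltonian. Their argument assumes symmetric strikes and nondegenerate levels, and gives no error bound. Limits of this type are also covered by the adiabatic theorems of Avron et al. [5], which include the leading tunneling term and a gapless version, and by the strong-coupling bounds of Burgarth et al. [6].

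Random strikes are also used in quantum algorithms. The randomization method [7,8] traverses an eigenstate path of length $L$ and gap $g$ with infidelity $\epsilon$ in a time of order $L^2/(g\epsilon)$. Each step dephases the followed level, and the optimized distribution for complete dephasing has mean duration $2.32132/g$ [9,10]. Cunningham and Roland [11,12] placed the steps at Poisson times. Their error bounds are the closest ones to ours, and they involve second derivatives of the path. The known lower bound for general processes is of order $L/g$ [13]. We know of no earlier result that identifies the best Poisson noise or its cost.

Here we solve this problem. Our main result, Result 4, gives matching upper and lower bounds over all rates, strike distributions and schedules. It rests on an error bound that is never weaker than that of [11], and on an extremal problem for the strike distribution, which we solve exactly.

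Section II recalls the master equation. Section III gives the error bounds, and Sec. IV finds the optimal noise. Section V treats examples from [4], and Sec. VI concludes. The longer proofs are in the appendices.

## II. Master equation for Poisson noise

We set $\hbar=1$ and work in a Hilbert space of arbitrary finite dimension. The Hamiltonian is
$$
H(t)=H_0(t)+z(t)H_1(t),\qquad z(t)=\sum_i\xi_i\,\delta(t-t_i).
$$
The times $t_i$ form a Poisson process of rate $\nu(t)$. The strengths $\xi_i$ are independent, with a distribution $P$ that may depend on time. Angular brackets denote averages over $P$. The averaged state obeys [2,4]
$$
\dot\rho=-i[H_0,\rho]+\nu\left\langle e^{-i\xi H_1}\rho\, e^{i\xi H_1}-\rho\right\rangle . \tag{1}
$$
All coefficients are measurable, $H_0$ and $\nu$ are integrable, and differential relations hold almost everywhere. We do not assume that $P$ is symmetric.

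### A. General properties

The noise damps the coherence between two levels of $H_1$ with spacing $\omega$ at the rate
$$
\gamma_t(\omega)=\nu\,\langle 1-\cos\omega\xi\rangle . \tag{2}
$$

Let $E(t)$ be an eigenvalue of $H_1(t)$, and put $B=e^{-i\xi(H_1-E)}-1$. Then Eq. (1) reads
$$
\dot\rho=M\rho+\rho M^\dagger+\nu\langle B\rho B^\dagger\rangle,\qquad M=-iH_0+\nu\langle B\rangle .
$$
The last term is a positive operator. If $\rho(0)=|\psi(0)\rangle\langle\psi(0)|$, Duhamel's formula therefore gives
$$
\rho(t)\ge|\psi(t)\rangle\langle\psi(t)|,\qquad \dot\psi=M\psi . \tag{3}
$$
This is the no-jump inequality of quantum trajectory theory [14]. With our choice of $B$, the eigenspace of $E$ is undamped.

### B. Special case: Two-level quantum system

Let $\Pi=(1+\mathbf n\cdot\boldsymbol\sigma)/2$, let $H_1=\omega(1-\Pi)$ up to a multiple of the identity, and let $H_0=h(t)H_1$. The Bloch vector obeys
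$$
\dot{\mathbf r}=-\gamma_t(\omega)\,[\mathbf r-(\mathbf r\cdot\mathbf n)\mathbf n]-\Omega_p\,\mathbf n\times\mathbf r , \tag{4}
$$
where $\Omega_p=h\omega+\nu\langle\sin\omega\xi\rangle$. In terms of the noise strength $D$ and bias $J$ of [4], $\gamma_t(\omega)=D\omega^2$ and $\Omega_p=(h+J)\omega$.

## III. Bounds for strong Poisson noise

### A. Following one level

Let $\Pi(t)$ be an absolutely continuous projector of any rank with $H_1\Pi=E\Pi$, and let $Q=1-\Pi$. The system starts in a pure state in the range of $\Pi(0)$. The fidelity is defined by $F^2=\operatorname{tr}(\Pi\rho)$.

Choose nonnegative integrable functions $w$ and $\gamma$ such that
$$
w\ge\|Q(\dot\Pi+iH_0)\Pi\|,\qquad \gamma\le\gamma_t(E'-E)
$$
for every eigenvalue $E'$ of $H_1$ on the range of $Q$. If $H_0$ commutes with $\Pi$, we may take $w=\|\dot\Pi\|$. Write $\Lambda(t,t')=\int_{t'}^t\gamma$.

**Result 1.** *For every noise strength,*
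$$
1-F(T)\le\int_0^T\!dt\int_0^t\!dt'\,w(t)w(t')e^{-\Lambda(t,t')}\le\int_0^T\frac{w^2}{\gamma}\,dt . \tag{5}
$$
*Moreover, let $a,b$ solve the damped oscillator*
$$
\dot a=-wb,\qquad \dot b=wa-\gamma b,\qquad a(0)=1,\quad b(0)=0 . \tag{6}
$$
*If $a>0$ on $[0,T]$, then $F(T)\ge a(T)$. For Eq. (4), both statements also hold with $F$ replaced by $2F^2-1$ and $w$ by $2w$.*

The proof is in Appendix A. It uses Eq. (3) and a comparison argument in place of integration by parts, which is why no second derivative appears.

For $H_0=0$ and strikes that dephase completely, Lemma 2 of [11] states that
$$
1-F^2\le\frac{\|\dot\Pi\|}{\nu}\bigg|_{0}+\frac{\|\dot\Pi\|}{\nu}\bigg|_{T}+\int_0^T\left(\frac{\|\ddot\Pi\|}{\nu}+\left|\frac{d}{dt}\frac1\nu\right|\|\dot\Pi\|\right)dt .
$$
In that setting $\gamma=\nu$, and Eq. (5) gives $1-F^2\le\int 2\|\dot\Pi\|^2/\nu\,dt$. Differentiating $\Pi^2=\Pi$ twice gives $\Pi\ddot\Pi\Pi=-2\Pi\dot\Pi^2\Pi$, so $\|\ddot\Pi\|\ge2\|\dot\Pi\|^2$. Our whole bound is thus at most one of their four terms. It also allows incomplete dephasing and arbitrary $H_0$.

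### B. General initial state

Now let $H_1=\sum_nE_n\Pi_n$, where the $\Pi_n$ are absolutely continuous, mutually orthogonal, and sum to the identity. The eigenvalues may cross. Put $H_{\rm cd}=i\sum_n\dot\Pi_n\Pi_n$, and let $\rho_\infty$ evolve from $\sum_n\Pi_n(0)\rho(0)\Pi_n(0)$ under the Hamiltonian $H_{\rm cd}+\sum_n\Pi_nH_0\Pi_n$. For nondegenerate levels, $\rho_\infty$ is the limiting state of [4].

**Result 2.** *Take $w=2\|H_0-H_{\rm cd}\|$ and $\gamma=\min_{n\ne m}\gamma_t(E_n-E_m)$. For every initial state, in the Hilbert–Schmidt norm,*
$$
\|\rho(T)-\rho_\infty(T)\|_2\le Y(T)+\int_0^TwY\,dt , \tag{7}
$$
*where*
$$
Y(t)=y_0\,e^{-\Lambda(t,0)}+\int_0^tw(t')e^{-\Lambda(t,t')}dt' \tag{8}
$$
*and $y_0=\|\rho(0)-\rho_\infty(0)\|_2\le1$.*

This is also proved in Appendix A. If $\gamma>0$ almost everywhere and $\nu$ is replaced by $\kappa\nu$, the right-hand side vanishes as $\kappa\to\infty$ by dominated convergence. This recovers the limit of [4] with an explicit error, and without its symmetry and nondegeneracy assumptions.

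## IV. Optimal Poisson noise

We measure the amount of noise by the expected number of strikes and by their expected total strength,
$$
N=\int_0^T\nu\,dt,\qquad A=\int_0^T\nu\,\langle|\xi|\rangle\,dt .
$$
When the strikes are applied deliberately, $A$ is the expected time spent evolving under $\pm H_1$. This is the cost used in [7,11].

### A. Strike distribution

Suppose we know only that the relevant level spacings are at least $g$. Strikes of zero strength have no effect, so we exclude them.

**Result 3.** *For every rate $\nu>0$ and every distribution $P$,*
$$
\inf_{\omega\ge g}\gamma_t(\omega)\le\nu\min\left\{1,\ \frac{2g}{\pi}\langle|\xi|\rangle\right\}. \tag{9}
$$
*The infimum equals $2g\nu\langle|\xi|\rangle/\pi$ if and only if $|\xi|$ has the density*
$$
P_*(\xi)=\frac g2\sin g\xi,\qquad 0\le\xi\le\frac\pi g . \tag{10}
$$
*For this density $\langle|\xi|\rangle=\pi/2g$, so both bounds in Eq. (9) are attained.*

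For the first bound, average Eq. (2) over $\omega\in[g,g+K]$ and let $K\to\infty$. The average tends to $\nu$.

For the second, use the Fourier series of the triangle wave,
$$
\sum_{k=1,3,5,\dots}\frac{8}{\pi^2k^2}(1-\cos kx)=\frac2\pi\operatorname{dist}(x,2\pi\mathbb Z)\le\frac2\pi|x| . \tag{11}
$$
The weights $8/\pi^2k^2$ sum to one. Setting $x=g\xi$ and averaging over $P$ shows that some odd multiple $\omega=kg$ has $\gamma_t(\omega)\le2g\nu\langle|\xi|\rangle/\pi$.

For the density (10), direct integration gives
$$
C_*(\omega)=\langle\cos\omega\xi\rangle=\frac{\cos^2(\pi\omega/2g)}{1-\omega^2/g^2} . \tag{12}
$$
This is nonpositive for $|\omega|\ge g$ and vanishes at $\omega=g$, so the infimum is $\nu$. Uniqueness is shown in Appendix B.

The function (12) is known as the extremizer in Logan's problem [15], where the support of $P$ is constrained instead of its first moment. It beats the distributions of [9,10] because only $\langle\cos\omega\xi\rangle\le0$ is needed, not complete dephasing. The signs of the strikes are free, and they may all be positive.

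### B. Minimal noise for a given fidelity

Call a bounded family $H_1(s)$, $0\le s\le L$, *admissible* if it has a nondegenerate eigenvalue with the following two properties:

- All other eigenvalues are at distance at least $g$ from it.
- Its projector satisfies $\|\Pi(s)-\Pi(s')\|\le|s-s'|$, so the eigenstate travels a distance of at most $L$.

A *protocol* consists of a duration $T$, an absolutely continuous nondecreasing schedule $s(t)$ from $0$ to $L$, a rate $\nu(t)$, time-dependent strike distributions, and an integrable function $h(t)$. The Hamiltonian is $[h(t)+z(t)]H_1(s(t))$. The choice $h=1$ is the case $H_0=H_1$ of [3,4], and $h=0$ is the setting of [11]. We charge nothing for $h$ or $T$.

The *guaranteed fidelity* of a protocol is the infimum of $F(T)$ over admissible families. Let $F_*$ be its supremum over all protocols whose costs are at most $N$ and $A$. One of these two limits may be infinite. Put
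$$
G=\min\{N,\ 2gA/\pi\}.
$$
For $0\le\ell<(\pi+G)/2$, define
$$
f(\ell,G)=\cos\theta\;e^{-\frac G2(1-\cos\theta)},\qquad \theta+\frac G2\sin\theta=\ell,\quad 0\le\theta<\frac\pi2 . \tag{13}
$$

**Result 4.**

*(i) For two-level systems and $4L<\pi+G$,*
$$
F_*^2=\tfrac12\left[1+f(2L,G)\right]. \tag{14}
$$

*(ii) If systems of every dimension are admitted, then*
$$
\exp\left(-\frac{L^2}{G+2-2L}\right)\le F_*\le\exp\left(-\frac{L^2}{G+2+6L}\right). \tag{15}
$$
*The upper bound always holds. The lower bound holds for $2L<G+2$, and in that range $F_*\ge f(L,G)$ as well.*

*(iii) Let the gap bound be a continuous function $g(s)>0$, admit every dimension, and limit only $A$. Then*
$$
\lim_{A\to\infty}A\,(1-F_*)=\frac\pi2\left(\int_0^L\frac{ds}{\sqrt{g(s)}}\right)^2 . \tag{16}
$$
*The right-hand side bounds $A(1-F_*)$ from above for every $A$.*

The proof is in Appendix C. Inverting Eq. (15) gives the least costs for any target fidelity $0<F<1$:
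$$
\boxed{\ \left|\frac{2g}{\pi}A_{\min}-\frac{L^2}{\ln(1/F)}\right|\le6L+2,\qquad \left|N_{\min}-\frac{L^2}{\ln(1/F)}\right|\le6L+2.\ } \tag{17}
$$
The leading term is exact both for long paths at fixed fidelity and for high fidelity on a fixed path. In the second case $A_{\min}\sim\pi L^2/(g\epsilon)$, where $\epsilon=1-F^2$.

The protocol behind (i) and (ii) uses the density (10) and has three stages. The path is advanced by a short step with the noise off, then at a speed proportional to $\nu$, and finally by an equal step with the noise off. For a measured qubit with a known dephasing rate, optimal linear schedules were found by Shuang et al. [16]; see also [17]. We claim no novelty for the schedule. What is new is its guarantee on every path, and the proof that no other Poisson noise does better. The rate used in (iii) is the analogue of the optimal schedule of [18].

Neither a bias nor a coherent term $hH_1$ improves on these bounds. This does not contradict [4], where a bias improves adiabaticity on a fixed smooth path. Against a biased protocol, the hardest path winds in step with the precession. For symmetric strikes and $h=0$ no winding is needed, and the hard two-level path is a great circle.

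### C. Evenly spaced strikes

The density (10) also improves the original randomization method, in which the strikes are not Poisson distributed. Let $H_0=0$, and let $H_1(s)$ be admissible and continuous, with a continuously differentiable eigenstate of unit speed. Apply $N$ independent, identically distributed strikes at the points $s_k=kL/N$.

**Result 5.** *If the strikes are symmetric and $|\xi|$ has the density (10), then*
$$
\limsup_{N\to\infty}A\,(1-F^2)\le\frac\pi2\,\frac{L^2}{g} . \tag{18}
$$
*No other symmetric distribution gives a smaller constant for all such families.*

The proof is in Appendix D. The completely dephasing distribution of [9,10] gives $2.32132$ in place of $\pi/2$. Unlike the guarantee for complete dephasing, Eq. (18) is asymptotic and is not uniform in the path.

## V. Examples

### A. Population transfer in a two-level system

The rapid adiabatic passage scheme of [4] has Rabi frequency $\Omega_0\sin(\pi t/T)$ and detuning $-\delta_0\cos(\pi t/T)$. Take $H_0=H_1$ and a constant noise strength $D$. Then
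$$
\omega^2=\Omega_0^2\sin^2\frac{\pi t}{T}+\delta_0^2\cos^2\frac{\pi t}{T},\qquad |\dot{\mathbf n}|=\frac{\pi\Omega_0\delta_0}{T\omega^2}.
$$
The two-level form of Result 1 gives, for all $D$, $J$ and $T$,
$$
1-F^2\le\frac12\int_0^T\frac{|\dot{\mathbf n}|^2}{D\omega^2}dt=\frac{\pi^2\left(3\Omega_0^4+2\Omega_0^2\delta_0^2+3\delta_0^4\right)}{16\,DT\,\Omega_0^3\delta_0^3}.
$$
This proves, with an explicit rate, the recovery of the fidelity beyond the dip found numerically in [4].

### B. STIRAP process in a three-level system

With $H_0=H_1$, the dark state has mixing angle $\vartheta=\arctan(\Omega_{12}/\Omega_{23})$. The gap is $\Omega/2$, where $\Omega^2=\Omega_{12}^2+\Omega_{23}^2$. For the Gaussian strikes of width $\sigma$ used in [4], Eq. (5) gives
$$
1-F\le\int_0^T\frac{\dot\vartheta^2\,dt}{\nu\,(1-e^{-\sigma^2\Omega^2/8})}.
$$
For monotone $\vartheta$, the density (10) with $g=\Omega/2$ and a rate proportional to $|\dot\vartheta|\sqrt\Omega$ gives $1-F\le(\pi/A)\left(\int d\vartheta/\sqrt\Omega\right)^2$.

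### C. Level crossing

At a linear crossing of two eigenvalues of $H_1$, or at a resonance $\omega\xi\in2\pi\mathbb Z$ for strikes of fixed strength, the damping rate vanishes quadratically. Suppose that $\gamma\ge\kappa(t-t_0)^2$ and $w\le w_0$. The double integral in Eq. (5) remains small. With $\tau=t-t'$ and $m=(t+t')/2-t_0$,
$$
1-F\le w_0^2\int_0^\infty\!d\tau\int_{-\infty}^\infty\!dm\;e^{-\kappa(m^2\tau+\tau^3/12)}=\frac{\sqrt\pi}{3}\,12^{1/6}\,\Gamma(\tfrac16)\,w_0^2\,\kappa^{-2/3}.
$$

## VI. Conclusion

We have bounded the error of the strong noise limit at every noise strength and found the Poisson noise that reaches a given fidelity at least cost. The optimal strike magnitudes follow a sine density. The optimal fidelity is known exactly for two-level systems, and in arbitrary dimension the cost is known up to a term linear in the path length.

The optimality statements concern protocols that know only the length and a gap bound. Coherent control of a known smooth path can do better. The exact optimum at finite cost in higher dimensions remains open.

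## Appendix A: Derivation of the error bounds

Let $u(t)$ be a vector with $\|u(0)\|\le1$ that obeys
$$
\dot u=(K+X)u,\qquad K^\dagger=-K,\qquad X=QXQ,\qquad \operatorname{Re}\langle v|X|v\rangle\le-\gamma\|Qv\|^2 .
$$
Here $Q=1-\Pi$ for an absolutely continuous projector $\Pi$. The norm of $u$ does not increase. Put $W=Q(K-\dot\Pi)\Pi$ and suppose that $\|W\|\le w$.

Let $V(t)$ be the unitary propagator generated by
$$
K-W+W^\dagger=[\dot\Pi,\Pi]+\Pi K\Pi+QKQ .
$$
The commutator of this generator with $\Pi$ is $\dot\Pi$, so $V^\dagger\Pi V=\Pi(0)$. Hence
$$
\frac{d}{dt}(V^\dagger\Pi u)=-V^\dagger W^\dagger u,\qquad \frac{d}{dt}(V^\dagger Qu)=V^\dagger(W+X)u . \tag{A1}
$$
The norms $x=\|\Pi u\|$ and $y=\|Qu\|$ are absolutely continuous and satisfy
$$
\dot x\ge-wy,\qquad \dot y\le wx-\gamma y . \tag{A2}
$$
(On the set where $y=0$, we have $\dot y=0$ almost everywhere.) Since $x\le1$, Gronwall's inequality gives $y\le Y$, with $Y$ as in Eq. (8) and $y_0=y(0)$. The first equation in (A1) then gives
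$$
\|\Pi(T)u(T)-V(T)\Pi(0)u(0)\|\le\int_0^TwY\,dt . \tag{A3}
$$

Now suppose that $x(0)=1$, $y(0)=0$, and that $a>0$ on $[0,T]$. Then $b\ge0$. By Eqs. (6) and (A2), $Z=bx-ay$ obeys $\dot Z\ge-\gamma Z$ with $Z(0)=0$, so $Z\ge0$. It follows that
$$
\frac{d}{dt}\frac xa\ge\frac{wZ}{a^2}\ge0,\qquad\text{so}\qquad x\ge a . \tag{A4}
$$

*Proof of Result 1.* Take $u=\psi$, $K=-iH_0$ and $X=\nu\langle B\rangle$. Equation (3) gives $F\ge x$. Then Eq. (A3) yields the first inequality in (5), and Eq. (A4) yields $F\ge a$.

For the second inequality in (5), we may assume that $\gamma>0$ almost everywhere on the set where $w>0$. Insert
$$
2w(t)w(t')\le w(t)^2\frac{\gamma(t')}{\gamma(t)}+w(t')^2\frac{\gamma(t)}{\gamma(t')} .
$$
Both $\int_0^t\gamma(t')e^{-\Lambda(t,t')}dt'$ and $\int_{t'}^T\gamma(t)e^{-\Lambda(t,t')}dt$ are at most one, which gives the claim.

For Eq. (4), take $u=\mathbf r$, the projector $\mathbf n\mathbf n^T$, and $K=0$, and include the precession in $X$. Then $\|W\|=|\dot{\mathbf n}|=2\|\dot\Pi\|$ and $\mathbf r\cdot\mathbf n=2F^2-1$. Equation (A3) bounds $1-\mathbf r\cdot\mathbf n$. Equation (A4) gives $|\mathbf r\cdot\mathbf n|\ge a>0$, and the sign stays positive by continuity.

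*Proof of Result 2.* Take $u=\rho$ with the Hilbert–Schmidt product, and the projector $\mathcal P\rho=\sum_n\Pi_n\rho\Pi_n$. Let $K$ and $X$ be the two terms of Eq. (1). The operator $X$ multiplies each block $\Pi_n\rho\Pi_m$ by a number with real part $-\gamma_t(E_n-E_m)$, and this number is zero for $n=m$.

On block-diagonal operators, $\dot{\mathcal P}=-i[H_{\rm cd},\,\cdot\,]$. Hence $\|W\|\le2\|H_0-H_{\rm cd}\|$ and $V(t)\mathcal P(0)\rho(0)=\rho_\infty(t)$. Adding $y(T)\le Y(T)$ to Eq. (A3) proves Eq. (7).

## Appendix B: Uniqueness of the strike distribution

Set $g=1$, and let $\mu$ be a multiple of the distribution of $|\xi|$. Put $U(\omega)=\int(1-\cos\omega\xi)\,d\mu$. If the second bound in Eq. (9) is attained, we can normalize $\mu$ so that $\inf_{\omega\ge1}U=1$ and $\int\xi\,d\mu=\pi/2$.

Integrate Eq. (11) against $\mu$. The left-hand side is at least one and the right-hand side equals one. Therefore $\mu$ is supported in $(0,\pi]$, and $U(k)=1$ for every odd $k$.

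Let $m$ be the total mass of $\mu$. The first bound in Eq. (9) gives $m\ge1$. Let $\check\mu$ be the image of $\mu$ under $\xi\mapsto\pi-\xi$. Since $\int\cos k\xi\,d\mu=m-1$ for odd $k$, the measure
$$
\mu-\check\mu-(m-1)(\delta_0-\delta_\pi)
$$
on $[0,\pi]$ has no nonzero cosine coefficient, and so it vanishes. Its mass at $0$ is $-\mu(\{\pi\})-(m-1)$. Hence $m=1$, $\mu(\{\pi\})=0$ and $\mu=\check\mu$.

Each odd $k\ge3$ is an interior minimum of $U$. Using the symmetry of $\mu$,
$$
0=U'(k)=\int\xi\sin k\xi\,d\mu=\frac\pi2\int\sin k\xi\,d\mu .
$$
The even sine coefficients also vanish by symmetry. A finite measure on $(0,\pi)$ is determined by its sine coefficients, so $d\mu=\frac12\sin\xi\,d\xi$.

## Appendix C: Derivation of the minimal noise

Writing $a=R\cos\alpha$ and $b=R\sin\alpha$ turns Eq. (6) into
$$
\dot\alpha=w-\gamma\sin\alpha\cos\alpha,\qquad \frac{d}{dt}\ln R=-\gamma\sin^2\alpha . \tag{C1}
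$$

### 1. Protocols that reach the bounds

Use the density (10) with $\int\nu\,dt=G$. Both cost limits are met, and Result 3 allows $\gamma=\nu$. In general dimension take $w=\dot s$ and $\ell=L$. For two-level systems take $w=2\dot s$ and $\ell=2L$, and use the two-level form of Result 1. With $\theta$ from Eq. (13), proceed in three stages.

1. With the noise off, advance until $\int w\,dt=\theta/2$. Then $\alpha=\theta/2$ and $R=1$.
2. With the noise on, keep $w=(\nu/2)\sin\theta$. By Eq. (C1), $\alpha$ stays at $\theta/2$ and $\ln R$ falls to $-(G/2)(1-\cos\theta)$. This stage covers $(G/2)\sin\theta$.
3. With the noise off, advance by another $\theta/2$. Then $\alpha=\theta$.

The total advance is $\ell$, the amplitude $a$ stays positive, and $a(T)=f(\ell,G)$. Result 1 gives "$\ge$" in Eq. (14), and $F_*\ge f(L,G)$ in every dimension.

Suppose that $q=2L/(G+2)<1$. With $\ell=L$, Eq. (13) gives $\sin\theta\le q$. Since $1-\cos\theta\le-\ln\cos\theta\le\frac12\tan^2\theta$,
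$$
-\ln f(L,G)\le\frac{G+2}{4}\,\frac{q^2}{1-q^2}=\frac{L^2}{G+2-2Lq}\le\frac{L^2}{G+2-2L}.
$$
This is the lower bound in Eq. (15).

For a variable gap, put $S=\int_0^Lds/\sqrt{g(s)}$. Use the density (10) for the current gap, and the rate $\nu=c\,\dot s\sqrt{g(s)}$ with a constant $c$. Then $A=\pi cS/2$, and Eq. (5) gives $1-F\le S/c=\pi S^2/2A$.

### 2. A hard two-level path for each protocol

Fix any protocol and any $\eta>0$. The integral $\int\gamma_t(\omega)dt$ has the form (2), with the pooled distribution of all strikes. By Result 3 there is an $\omega\ge g$ such that
$$
G'=\int_0^T\gamma_t(\omega)\,dt\le G+\eta .
$$
Take $H_1=\omega(1-\Pi)$. Define an orthonormal pair $\mathbf n,\mathbf e$ by the rigid rotation
$$
\dot{\mathbf n}=-w\,\mathbf e,\qquad \dot{\mathbf e}=w\,\mathbf n-\Omega_p\,\mathbf n\times\mathbf e .
$$
Substitution shows that $\mathbf r=a\mathbf n+b\mathbf e$ solves Eq. (4) exactly, where $a,b$ solve Eq. (6) with $\gamma=\gamma_t(\omega)$.

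Choose $w=2\dot s$ until $\alpha$ first reaches $\pi/2$, and $w=0$ afterwards. Then $|\mathbf n(t)-\mathbf n(t')|\le2|s(t)-s(t')|$. So $\mathbf n$ is a function of $s$, and the family is admissible.

If $\alpha$ reaches $\pi/2$, then $a(T)=0$. Otherwise $0\le\alpha<\pi/2$ throughout, and $\int w\,dt=\ell=2L$. For every $\lambda\ge0$, Eq. (C1) gives
$$
\frac{d}{dt}(\ln R-\lambda\alpha)=\frac\gamma2(\cos2\alpha+\lambda\sin2\alpha-1)-\lambda w\le\frac\gamma2\left(\sqrt{1+\lambda^2}-1\right)-\lambda w .
$$
Integrating,
$$
\ln a(T)\le\frac{G'}{2}\left(\sqrt{1+\lambda^2}-1\right)-\lambda\ell+\max_{0\le\alpha<\pi/2}(\ln\cos\alpha+\lambda\alpha). \tag{C2}
$$

First take $\lambda=\tan\theta$, with $\theta$ from Eq. (13). The maximum is at $\alpha=\theta$, and the right-hand side is at most $\ln f(\ell,G)+\frac\eta2(\sec\theta-1)$. Letting $\eta\to0$ completes the proof of Eq. (14).

Next use $\sqrt{1+\lambda^2}-1\le\lambda^2/2$ and $\ln\cos\alpha\le-\alpha^2/2$ in Eq. (C2), with $\lambda=2\ell/(G'+2)$. For all $L$ and $G'$ this gives
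$$
0\le a(T)\le e^{-p},\qquad p=\frac{4L^2}{G'+2}.
$$
Since $F^2=(1+a)/2$ and $e^{-p}\le1/(1+p)$,
$$
\ln\frac1F\ge\frac{1-F^2}{2}\ge\frac{p}{4(1+p)}=\frac{L^2}{G'+2+4L^2}. \tag{C3}
$$

### 3. Arbitrary dimension

Divide $[0,L]$ at points $s_j$ into $m$ intervals of lengths $L_j$. Divide the protocol at the first times at which it reaches the interior division points. Use an $(m+1)$-dimensional space with orthonormal basis $\phi(0),\chi_1,\dots,\chi_m$, where $\phi(s)$ is the followed state.

On interval $j$, take $H_1=\omega_j(1-|\phi\rangle\langle\phi|)$. Move $\phi$ as in the two-level construction, inside the plane spanned by $\phi(s_{j-1})$ and $\chi_j$. This plane is invariant under $H_1$, so the corresponding block of $\rho$ evolves on its own.

The state $\chi_j$ is unpopulated when interval $j$ begins. At that time the block is therefore a multiple of $|\phi\rangle\langle\phi|$. It follows that the fidelities of the intervals multiply. By Eq. (C3),
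$$
\ln\frac1F\ge\sum_{j=1}^m\frac{L_j^2}{G_j+2+4L_j^2}, \tag{C4}
$$
where $G_j$ is the integral of $\gamma_t(\omega_j)$ over interval $j$.

For a constant gap, take every $\omega_j$ equal to the $\omega$ chosen above, so that $\sum_jG_j\le G+\eta$. Take $L_j=L/m$ and $m=\lceil\sqrt2L\rceil$. The Cauchy–Schwarz inequality gives
$$
\ln\frac1F\ge\frac{L^2}{G+\eta+2m+4L^2/m}\ge\frac{L^2}{G+\eta+2+6L}.
$$
Letting $\eta\to0$ proves the upper bound in Eq. (15).

For a variable gap, fix any partition. Let $g_j$ be the maximum of $g$ on interval $j$, and let $A_j$ be the strike strength spent there. By Eq. (11), some $\omega_j\ge g_j$ has $G_j\le2g_jA_j/\pi$. Equation (C4) and the Cauchy–Schwarz inequality give
$$
\ln\frac1F\ge\frac\pi2\,\frac{\left(\sum_jL_j/\sqrt{g_j}\right)^2}{A+\pi\sum_j(1+2L_j^2)/g_j}.
$$
Let $A\to\infty$ and then refine the partition. This gives $\liminf A(1-F_*)\ge\pi S^2/2$, which completes the proof of Eq. (16).

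## Appendix D: Evenly spaced strikes

Let $\delta=L/N$, and choose the phase of the eigenstate so that $\langle\phi|\phi'\rangle=0$. For a symmetric distribution put $C(\omega)=\langle\cos\omega\xi\rangle$ and
$$
\mathcal C(s)=C\big(H_1(s)-E(s)\big)\,Q(s).
$$
Assume that $\|\mathcal C\|\le c<1$. For the density (10) this holds with $c=\pi/4$. Indeed, for $x=\omega/g\ge1$ we have $\cos^2(\pi x/2)\le\pi(x-1)/2$, so $|C_*|\le\pi/[2(x+1)]$.

Remove the phase $e^{-i\xi E}$ from each strike. By independence, the averaged state vector obeys $\psi_k=(\Pi_k+\mathcal C_k)\psi_{k-1}$, where the index $k$ means evaluation at $s_k$. Jensen's inequality gives $F\ge|\langle\phi_N|\psi_N\rangle|$.

Write $\psi_k=a_k\phi_k+v_k$ with $v_k\perp\phi_k$. Then $\|v_k\|\le c(\delta+\|v_{k-1}\|)$, so $v_k=O(\delta)$. All error terms below are uniform in $k$, by uniform continuity of $\phi'$ and $\mathcal C$. Expanding $\phi_k$ gives
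$$
a_k=\left(1-\tfrac12\delta^2\right)a_{k-1}+\delta\langle\phi'_{k-1}|v_{k-1}\rangle+o(\delta^2).
$$
Thus $a_k=1+O(\delta)$, and consequently $v_k=\mathcal C_k(v_{k-1}-\delta\phi_k')+o(\delta)$. This recursion is a contraction, so
$$
v_k=-\delta\,\mathcal C_k(1-\mathcal C_k)^{-1}\phi'_k+o(\delta)+O(\delta c^k).
$$
Summing the increments of $a_k$ gives
$$
1-a_N=\frac\delta2\int_0^L\left\langle\phi'\left|\frac{1+\mathcal C}{1-\mathcal C}\right|\phi'\right\rangle ds+o(\delta). \tag{D1}
$$
For the density (10), $\mathcal C\le0$, so the integrand is at most one. Hence $1-F^2\le L^2/N+o(1/N)$. Together with $A=\pi N/2g$, this proves Eq. (18).

For optimality, take a two-level system on a great circle, with a constant spacing $\omega\ge g$ for which $|C(\omega)|<1$. Its Bloch vector obeys the same recursion exactly, with $\mathbf n$ in place of $\phi$ and path length $2L$. Equation (D1) then gives
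$$
\lim_{N\to\infty}A(1-F^2)=L^2\,\langle|\xi|\rangle\,\frac{1+C(\omega)}{1-C(\omega)} .
$$
Let $c_+=\sup_{\omega\ge g}C(\omega)$. Result 3 gives $c_+\ge0$ and $\langle|\xi|\rangle\ge\pi(1-c_+)/2g$. If $c_+<1$, the supremum of the limit over $\omega$ is at least $\pi L^2(1+c_+)/2g\ge\pi L^2/2g$. If $c_+=1$, the supremum is infinite, by continuity of $C$.
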